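\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\items}{\mathcal{M}}
\newcommand{\x}{\mathbf{x}}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\title{A Short Proof of the Fairness of Normalized $p$-Means\\ for Goods and Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fairness and efficiency can sometimes be obtained together by optimizing a single objective. Eckart, Psomas, and Verma proved that this is possible for two additive agents who share indivisible chores: for every $p\ge2$, every allocation minimizing the $p$-mean of normalized costs is envy-free up to one chore (EF1) and Pareto optimal. Their proof analyzes $p=2$ and $p=\infty$, and reaches the remaining exponents through an analytic comparison lemma. We prove the theorem for all $p\ge2$ at once, by one application of the convexity of $z\mapsto z^p$, with no case analysis. We also give short, self-contained proofs of their three companion guarantees, for indivisible goods, divisible goods, and divisible chores. As a by-product, the convexity step shows that every $p\ge3$ guarantees proportionality up to one chore for three agents; no exponent $p\ge1$ does so for four or more.
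\end{abstract}

\section{Introduction}

We consider agents with additive preferences who must share a set of goods or a set of chores. The outcome should be Pareto optimal (PO), and it should be fair. For divisible items, a basic fairness requirement is \emph{proportionality} (PROP): nobody does worse than under an equal split. For indivisible items, one asks instead for \emph{envy-freeness up to one item} (EF1), or for the weaker \emph{proportionality up to one item} (PROP1).

For indivisible goods, maximizing the product of utilities, known as the Nash welfare, gives EF1 and PO allocations~\cite{CKM}, and essentially no other function of the utilities guarantees EF1~\cite{YS}. Eckart, Psomas, and Verma~\cite{EPV} found that many more objectives become fair once each agent's total value or cost is scaled to $1$. They proved four guarantees for the $p$-means of these normalized quantities, one for each combination of goods or chores and divisible or indivisible items. The guarantee for indivisible chores supplies a two-agent counterpart of Nash welfare and has the most involved proof; we refer to it as their main theorem. Our purpose is to show that it has a simple explanation:

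\begin{quote}
\emph{If an allocation between two agents violates EF1 and swapping the bundles does not improve it, then moving one chore does, by convexity with weights $r^2$ and $1-r^2$. Here $r$ is the fraction of her cost that the envious agent keeps.}
\end{quote}

\subsection{Our Contributions}

We prove all four guarantees, with the same ranges of $p$, for every optimal allocation, and with zero values and costs allowed. No proof relies on a result from the literature. Our only lemma says that a bundle contains an item whose ratio is no worse than the bundle's. Table~\ref{tab} compares the arguments; theorem and lemma numbers for~\cite{EPV} refer to its arXiv version. We do not revisit the rounding algorithms or the impossibility results of that paper.

\begin{table}[t]
\centering\small
\caption{The four guarantees, and the tools used to prove them.}\label{tab}
\medskip
\begin{tabular}{L{4.7cm}L{6.1cm}L{4.6cm}}
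\toprule
\textbf{Guarantee} & \textbf{Proof in~\cite{EPV}} & \textbf{Proof here}\\
\midrule
Divisible goods, $p\le0$: PROP, PO, market equilibrium
& Theorem 1: KKT conditions, pairwise bounds on envy, a cited result for $p=0$
& Theorem~\ref{thm:dg}: explicit prices, one inequality for the poorest agent\\
\addlinespace
Indivisible goods, $n=2$, $p\le0$: EF1, PO
& Theorem 5: comparison of means (Lemma 3), two cases with different reallocations
& Theorem~\ref{thm:ig}: one factorization\\
\addlinespace
Divisible chores, $p\ge1$: $n^{1/p}$-PROP, PO, market equilibrium
& Theorem 8: comparison with the equal split, KKT conditions
& Theorem~\ref{thm:dc}: the same comparison, explicit rewards\\
\addlinespace
\textbf{Indivisible chores}, $n=2$, $p\ge2$: EF1, PO
& Theorem 12: comparison of means (Lemma 4), two rational inequalities (Lemma 5), a slack variable, two cases
& Theorem~\ref{thm:ic}: one use of convexity\\
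\bottomrule
\end{tabular}
\end{table}

\paragraph{Dividing Goods}
Section~\ref{sec:goods} treats goods. For indivisible goods, the proof in~\cite{EPV} compares an allocation with its swap to learn that the envied agent has utility above $1/2$. The same comparison gives more: the two utilities sum to at least $1$. With this inequality, moving the good of best ratio always improves the objective. The harder of the two original cases, in which a transfer is followed by a swap, is no longer needed, and a factorization replaces the comparison lemma. For divisible goods, we shorten the original market argument and include $p=0$ in it.

\paragraph{Dividing Chores}
Section~\ref{sec:chores} contains the main simplification, the proof of Theorem~\ref{thm:ic}. We use the same swap and move the same chore as~\cite{EPV}. What is new is the proof that the move helps, which is where nearly all of the original work lies. That proof shows, in each of two cases, that both the sum of squares and the maximum decrease. It then passes to general $p$ by a lemma whose proof takes two rounds of differentiation in the exponent. We replace all of this with two displayed lines. For divisible chores the original fairness proof is already one line, and we only simplify the construction of the market.

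The new argument also addresses a possibility left open in~\cite{EPV}, namely that for each $n$ some exponents $p\ge n$ guarantee PROP1 on all instances with $n$ agents. This holds for $n=3$ (Theorem~\ref{thm:three}) and fails for every $n\ge4$ (Theorem~\ref{thm:four}). These two results play no role in the other proofs.

\subsection{Related Work}

The closest work is~\cite{EPV}, to which the statements of Theorems~\ref{thm:dg}--\ref{thm:ic} are due. We know of no other earlier proof of Theorem~\ref{thm:ic}. For two agents and goods, Celine, Suksompong, and Yuen~\cite{CSY} extend the EF1 guarantee to objectives $f(u_1)+f(u_2)$ that rise whenever the product of normalized utilities rises and their minimum does not fall; this is the property that Lemma~3 of~\cite{EPV} establishes for $p$-means. Earlier, Plaut and Roughgarden~\cite{PR} studied the normalized leximin rule for two agents and goods, and Chen and Liu~\cite{CL} showed that normalized leximin is PROP1 and PO for three or four agents and chores.

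Several standard ideas appear below. Moving an item of extremal ratio is the method of Caragiannis et al.~\cite{CKM} for Nash welfare. Reading prices off first-order conditions goes back to Eisenberg and Gale~\cite{EG}. In Theorem~\ref{thm:three} we follow Chen and Liu~\cite{CL} in passing a chore to an agent who envies nobody, found by the envy-cycle argument of Lipton et al.~\cite{LMMS}.

EF1 and PO allocations of additive chores are known to exist, by Aziz et al.~\cite{ACIW} for two agents and by Mahara~\cite{Mah} for any number. Those theorems provide some fair allocation, whereas Theorem~\ref{thm:ic} concerns every optimum of a prescribed objective.

\section{Preliminaries}\label{sec:prelims}

There are $n$ agents and a finite set $\items$ of items. A \emph{fractional allocation} $\x$ gives agent $i$ a share $x_{ij}\ge0$ of item $j$, with $\sum_i x_{ij}=1$. An \emph{integral allocation} is a partition $(A_1,\dots,A_n)$ of $\items$ into possibly empty bundles. We optimize over fractional allocations when items are divisible, and over integral ones otherwise. An allocation is PO (respectively, fPO) if no integral (respectively, fractional) allocation is at least as good for every agent and better for one.

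\subsection{Preliminaries for Goods and Chores}

Agent $i$ has values $v_{ij}\ge0$ for goods, or costs $c_{ij}\ge0$ for chores, which extend linearly to functions $v_i$ or $c_i$ on bundles. Normalization presupposes that her total is positive. None of the fairness, efficiency, or equilibrium notions we use is affected by rescaling an agent's numbers, so \emph{we assume throughout that $v_i(\items)=1$ and $c_i(\items)=1$}.

An allocation of goods is PROP if every utility is at least $1/n$. It is EF1 if, for all $i,k$ with $A_k\ne\emptyset$, some $j\in A_k$ satisfies $v_i(A_i)\ge v_i(A_k\setminus\{j\})$. An allocation of chores is $\beta$-PROP if every cost is at most $\beta/n$. It is EF1 if, for all $i,k$ with $A_i\ne\emptyset$, some $j\in A_i$ satisfies $c_i(A_i\setminus\{j\})\le c_i(A_k)$. Replacing $c_i(A_k)$ by $1/n$ defines PROP1.

The \emph{normalized $p$-mean} of an allocation with utilities or costs $u_1,\dots,u_n$ is
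\[
w_p(u_1,\dots,u_n)=\Big(\frac1n\sum_i u_i^p\Big)^{1/p},\qquad p\in\mathbb{R}.
\]
As usual, $w_0$ is the geometric mean, and $w_p=0$ if $p\le0$ and some $u_i=0$. The function $w_p$ is symmetric. It is strictly increasing in each coordinate on positive vectors, and on nonnegative vectors when $p>0$. We call this \emph{monotonicity}; it gives all of the efficiency claims below.

\subsection{Choosing an Item}

\begin{lemma}\label{lem}
Let $f,g$ be nonnegative additive functions on a finite set $B$, with $f(B)>0$. Then there are $j\in B$ and $r\in[0,1)$ such that $f(j)=(1-r)f(B)$ and $g(j)\le(1-r)g(B)$.
\end{lemma}
\begin{proof}
Among the items with $f(j)>0$, choose one minimizing $g(j)/f(j)$. Then $g(B)\ge\frac{g(j)}{f(j)}f(B)$, so $r=1-f(j)/f(B)$ works.
\end{proof}

\subsection{Preliminaries on Markets}

Markets are needed only for divisible items. An allocation $\x$ of goods forms a \emph{market equilibrium} with prices $\pi_j\ge0$ and budgets $b_i$ if $\sum_j\pi_jx_{ij}=b_i$ for each $i$, and agent $i$ holds only goods maximizing $v_{ij}/\pi_j$. Goods that nobody values have price zero and are left out of the last condition; they are set aside in~\cite{EPV} as well. An allocation $\x$ of chores forms a market equilibrium with rewards $\rho_j\ge0$ and earnings $e_i$ if $\sum_j\rho_jx_{ij}=e_i$ for each $i$, and every chore that agent $i$ holds either costs her nothing or maximizes $\rho_j/c_{ij}$ among the chores with $c_{ij}>0$. In both settings the market clears, since all items are fully allocated.

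\section{Allocating Goods}\label{sec:goods}

We treat divisible goods in Section~\ref{sec:dg} and indivisible goods in Section~\ref{sec:ig}.

\subsection{Divisible Goods}\label{sec:dg}

\begin{theorem}[{\cite[Theorem 1]{EPV}}]\label{thm:dg}
Let $p\le0$, and let $\x$ maximize the normalized $p$-mean over allocations of divisible goods to $n$ agents. Then $\x$ is PROP and fPO, and it forms a market equilibrium with suitable prices and budgets.
\end{theorem}
\begin{proof}
The equal split has positive mean, so the utilities $u_i$ in $\x$ are positive, and $\x$ is fPO by monotonicity. Moreover, $\x$ maximizes $\sum_iu_i^p/p$, read as $\sum_i\log u_i$ when $p=0$. The derivative of this sum in $x_{ij}$ is $u_i^{p-1}v_{ij}$. Set
\[
\pi_j=\max_i\,u_i^{p-1}v_{ij}.
\]
Every agent holding part of $j$ attains this maximum, since otherwise passing a little of her share to an agent who does would increase the sum. Thus $v_{ij}\le u_i^{1-p}\pi_j$, with equality when $x_{ij}>0$. Hence $\x$ is an equilibrium in which agent $i$ spends $b_i=u_i^p$. Finally, if $i$ has the smallest utility, then
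\[
u_i^{p-1}=\sum_ju_i^{p-1}v_{ij}\le\sum_j\pi_j=\sum_ku_k^p\le n\,u_i^p,
\]
where the last step uses $p\le0$. Therefore $u_i\ge1/n$.
\end{proof}

\subsection{Indivisible Goods}\label{sec:ig}

\begin{theorem}[{\cite[Theorem 5]{EPV}}]\label{thm:ig}
Let $p\le0$, and let $(A_1,A_2)$ maximize the normalized $p$-mean over allocations of indivisible goods to two agents. Then $(A_1,A_2)$ is EF1 and PO.
\end{theorem}
\begin{proof}
If no allocation gives both agents positive utility, then they value the same single good and nothing else, and every allocation is EF1 and PO. Otherwise $s=v_1(A_1)$ and $t=v_2(A_2)$ are positive, and PO follows from monotonicity. Also $s+t\ge1$, or else swapping the bundles would give utilities $1-s>t$ and $1-t>s$, and hence a larger mean.

Suppose that EF1 fails, say for agent $1$. Then $v_1(A_2)=1-s>0$. Take $j$ and $r$ from Lemma~\ref{lem} with $(f,g,B)=(v_1,v_2,A_2)$. The failure of EF1 gives
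\[
s<v_1(A_2\setminus\{j\})=r(1-s)\le rt,
\]
so $r>0$ and $s/r<1-s\le t$. Move $j$ to agent $1$. Agent $2$ keeps utility at least $rt$, and agent $1$ now has
\[
s+(1-r)(1-s)>s+(1-r)\frac sr=\frac sr .
\]
The new mean therefore exceeds $w_p(s/r,rt)$. But $w_p(s/r,rt)\ge w_p(s,t)$: for $p=0$ the two are equal, and for $p<0$ we have
\[
s^p+t^p-(s/r)^p-(rt)^p=(r^p-1)\big((s/r)^p-t^p\big)>0 .
\]
This contradicts optimality.
\end{proof}

The move raises both the product and the minimum of the two utilities, so the proof also applies to the objectives of~\cite{CSY} described above.

\section{Allocating Chores}\label{sec:chores}

We treat divisible chores in Section~\ref{sec:dc}. Section~\ref{sec:ic} proves the main theorem, using only Lemma~\ref{lem}. Section~\ref{sec:more} carries the argument beyond two agents.

\subsection{Divisible Chores}\label{sec:dc}

\begin{theorem}[{\cite[Theorem 8]{EPV}}]\label{thm:dc}
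Let $p\ge1$, and let $\x$ minimize the normalized $p$-mean over allocations of divisible chores to $n$ agents. Then $\x$ is $n^{1/p}$-PROP and fPO, and it forms a market equilibrium with suitable rewards and earnings.
\end{theorem}
\begin{proof}
Monotonicity gives fPO. Let $u_i$ be the cost of agent $i$. As in~\cite{EPV}, comparison with the equal split gives $u_i^p\le\sum_ku_k^p\le n\cdot n^{-p}$, that is, $u_i\le n^{1/p}/n$.

The derivative of $\sum_iu_i^p/p$ in $x_{ij}$ is $u_i^{p-1}c_{ij}$, where $0^0=1$. Set $\rho_j=\min_iu_i^{p-1}c_{ij}$. Every agent holding part of $j$ attains this minimum, since otherwise passing a little of her share to an agent who does would decrease the sum. Thus $\rho_j\le u_i^{p-1}c_{ij}$, with equality when $x_{ij}>0$. Hence $\x$ is an equilibrium with earnings $e_i=u_i^p$.
\end{proof}

\subsection{Indivisible Chores: Two Agents}\label{sec:ic}

\begin{theorem}[Main theorem; {\cite[Theorem 12]{EPV}}]\label{thm:ic}
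Let $p\ge2$, and let $(A_1,A_2)$ minimize the normalized $p$-mean over allocations of indivisible chores to two agents. Then $(A_1,A_2)$ is EF1 and PO.
\end{theorem}
\begin{proof}
Monotonicity gives PO. Let $s=c_1(A_1)$ and $t=c_2(A_2)$. Then $s+t\le1$, or else swapping the bundles would give costs $1-s<t$ and $1-t<s$, and hence a smaller mean.

Suppose that EF1 fails, say for agent $2$. Then $t>0$. Take $j$ and $r$ from Lemma~\ref{lem} with $(f,g,B)=(c_2,c_1,A_2)$, and move $j$ to agent $1$. The cost of agent $2$ becomes $rt$, and the failure of EF1 gives $rt>c_2(A_1)=1-t\ge s$. In particular $r>0$, $(1+r)t>1$, and $z:=s/r$ is less than $t$. The new cost $s'$ of agent $1$ satisfies
\begin{equation}\label{eq:linear}
s'\le s+(1-r)(1-s)=r^2z+(1-r)<r^2z+(1-r^2)t .
\end{equation}
By convexity of the $p$-th power, and then because $r^p\le r^2$ and $z<t$,
\begin{equation}\label{eq:convex}
(s')^p<r^2z^p+(1-r^2)t^p\le r^pz^p+(1-r^p)t^p=s^p+t^p-(rt)^p .
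\end{equation}
So $(s')^p+(rt)^p<s^p+t^p$, contradicting optimality.
\end{proof}

The threshold $p=2$, which is sharp by~\cite[Theorem 13]{EPV}, can be read off the proof. The failure of EF1 supplies the factor $1+r$ that turns $1-r$ into $1-r^2$ in~\eqref{eq:linear}, and~\eqref{eq:convex} then requires $r^p\le r^2$.

\subsection{Indivisible Chores: More Agents}\label{sec:more}

With three agents, the factor $1+r+r^2$ takes the place of $1+r$.

\begin{theorem}\label{thm:three}
Let $p\ge3$, and let $(A_1,A_2,A_3)$ minimize the normalized $p$-mean over allocations of indivisible chores to three agents. Then $(A_1,A_2,A_3)$ is PROP1 and PO.
\end{theorem}
\begin{proof}
Monotonicity gives PO. If every agent strictly preferred another bundle to her own, then exchanging bundles along a cycle of such preferences would contradict PO. So some agent, say agent $1$, envies nobody. Her cost $s=c_1(A_1)$ is at most $1/3$, and each other bundle costs her at most $1-2s$.

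Suppose that PROP1 fails. It holds for agent $1$, so say it fails for agent $2$, and let $t=c_2(A_2)>0$. Take $j$ and $r$ from Lemma~\ref{lem} with $(f,g,B)=(c_2,c_1,A_2)$, and move $j$ to agent $1$. The cost of agent $2$ becomes $rt>1/3\ge s$, so $r>0$ and $z:=s/r<t$. From $(1-r)^2\ge0$ we get $2r-1\le r^2$ and $(1+r+r^2)t\ge3rt>1$. Hence the new cost of agent $1$ is
\[
s'\le s+(1-r)(1-2s)=(2r-1)s+(1-r)<r^3z+(1-r^3)t .
\]
Since $p\ge3$, the chain~\eqref{eq:convex} holds with $r^3$ in place of $r^2$. The cost of agent $3$ is unchanged, so this contradicts optimality.
\end{proof}

By~\cite[Theorem 14]{EPV}, the conclusion fails for $p<3$. It also cannot be strengthened to EF1 or extended to more agents.

\begin{theorem}\label{thm:four}
For every $p\ge1$ and $n\ge3$, there is an instance with $n$ agents and three indivisible chores in which no minimizer of the normalized $p$-mean is EF1. If $n\ge4$, then no minimizer in this instance is PROP1.
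\end{theorem}
\begin{proof}
The inequality $(2\sigma)^p<\sigma^p+2^{-p}$ holds at $\sigma=1/4$, and hence for some $\sigma\in(1/4,1/2)$. Give agent $1$ the costs $(\sigma,\sigma,1-2\sigma)$ and every other agent the costs $(1/2,1/2,0)$. A minimizer is PO, so it does not give the third chore to agent $1$. According as she receives two, one, or none of the other chores, the sum of $p$-th powers of the costs is $(2\sigma)^p$, $\sigma^p+2^{-p}$, or at least $2\cdot2^{-p}$. The first is strictly the smallest, so she receives both. After removing either one, her cost is $\sigma>1/4$. This violates EF1, because some bundle is empty, and it violates PROP1 when $n\ge4$.
\end{proof}

\section{Conclusion}

For two agents, the fairness of normalized $p$-means follows from comparing an optimum with two other allocations: its swap, and the result of moving one item. Once the move is described by the fraction $r$ that stays behind, the comparison is a factorization for goods and a convexity inequality for chores. The latter also gives PROP1 for three agents. By Theorem~\ref{thm:four}, no exponent $p\ge1$ gives EF1 for three or more agents, and the question of~\cite{EPV} whether some other objective does so is not settled by our results.

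\end{document}
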